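\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array,fullpage,parskip}

\newcommand\A{{\operatorname A}}
\newcommand\B{{\operatorname B}}
\newcommand\C{{\operatorname C}}
\newcommand\D{{\operatorname D}}
\newcommand\E{{\operatorname E}}
\newcommand\F{{\operatorname F}}
\newcommand\G{{\operatorname G}}
\newcommand\Gm{{\mathbb G_m}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\CK{{\mathcal K}}
\newcommand\eps{\varepsilon}
\newcommand\ul{\underline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
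\newtheorem{Theorem}{Theorem}
\renewcommand\theTheorem{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Subgroups of small complexity in reductive algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group in arbitrary characteristic. The
complexity of a closed subgroup $H$ is the codimension of a generic
$H$-orbit in the flag variety of $G$. Knop and Röhrle classified the
connected reductive subgroups of complexity zero, first for simple and
then for all $G$. We extend this classification to complexity at most
one, for all $G$ and in all characteristics. New examples occur in
characteristics $2$ and $3$.

The main tool is a closed formula for the complexity of an arbitrary
closed subgroup in terms of the weights of its maximal torus. In
particular, it gives a numerical condition which is necessary and
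sufficient for a subgroup, reductive or not, to be spherical.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed
field $k$ of characteristic $p\ge0$, with Borel subgroup $B$. The
\emph{complexity} $c(G,H)$ of a closed subgroup $H$ is the smallest
codimension of an $H$-orbit in $G/B$ or, equivalently, of a $B$-orbit
in $G/H$. The \emph{spherical} subgroups are those of complexity zero.

In this paper we compute $c(G,H)$ for every closed subgroup $H$, and we
list the connected reductive subgroups with $c(G,H)\le1$. There is no
restriction on $G$ or on $p$.

For $p=0$ such lists are known. Complexity zero is due to Krämer
\cite{Kr} for simple $G$, and to Brion \cite{Bri} and Mikityuk
\cite{Mi} in general, see also Yakimova \cite{Ya}. Complexity one is
due to Panyushev \cite{Pa2} for simple $G$, and to Arzhantsev and
Chuvashova \cite{AC} in general. For $p>0$, after work of Brundan
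\cite{Bru}, Knop and Röhrle classified the connected reductive
spherical subgroups of simple groups \cite{KR1} and, recently, of all
reductive groups \cite{KR2}. To our knowledge, no classification beyond
complexity zero was available for $p>0$.

The standard first test in these classifications is a dimension count.
Put $\nu(G)=\dim G/B$ and $\delta(G,H)=\nu(G)-\dim H$. Then
$c(G,H)\ge\delta(G,H)$. Our first result says that this estimate
becomes exact once it is applied to the centralizers of all subtori
$A\subseteq H$. Put
\[
\delta_A(G,H)=\nu(C_G(A))-\dim C_H(A)+\dim A .
\]

\begin{Theorem}\label{A}
Let $H$ be any closed subgroup of $G$, with maximal torus $T_H$. Then
\[
c(G,H)=\max_{A\subseteq T_H}\delta_A(G,H),
\]
where $A$ runs through the subtori of $T_H$. In particular, $H$ is
spherical if and only if $\dim C_H(A)/A\ge\nu(C_G(A))$ for all $A$.
The rank of $G/H$ is $\rk G-d$, where $d$ is the smallest dimension of
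a subtorus attaining the maximum.
\end{Theorem}

The number $\delta_A$ is found by counting the weights of $T_H$ in
$\Lie G$ and $\Lie H$ which vanish on $A$. Only the finitely many
subtori cut out by these weights matter. For $p=0$, the complexity can
also be computed from generic stabilizers, by work of Panyushev
\cite{Pa1} and Losev \cite{Lo}, and for solvable $H$ the criterion for
sphericality is Avdeev's \cite[Thm.~1]{Av}. We have not found the
formula in the literature, even for $p=0$.

We turn to the classification. \emph{Isogeny} of pairs $(G,H)$ is the
equivalence relation generated by the isogenies $G\to G^*$, central or
not, which map $H$ onto $H^*$. It preserves the complexity.

\begin{Theorem}\label{B}
Let $G$ be simple and let $H\subseteq G$ be connected reductive. Then
$c(G,H)=1$ if and only if $(G,H)$ is isogenous to a pair in
Table~\ref{T1}.
\end{Theorem}

\begin{table}[ht]
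\small\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{rlll|rlll}
&H&G&&&H&G\\ \hline\hline
1&\SL(n){\times}\SL(n)&\SL(2n)&n\ge1&10&\SL(n)&\SO(2n{+}1)&n\ge3\\
2&S(\GL(n){\times}\Gm{\times}\Gm)&\SL(n{+}2)&n\ge1&11&\SL(2n)&\SO(4n)&n\ge2\\
3&\Gm\cdot\SL(n)&\SL(n{+}2)&n\ge3&12&\G_2{\times}\SO(2)&\SO(9)\\
4&\Gm\cdot(\Sp(4){\times}\SL(2))&\SL(6)&&13&\Spin(7)&\SO(10)\\
5&\SL(n)&\Sp(2n)&n\ge3&14&\Spin(7){\times}\SO(3)&\SO(11)\\
6&\Sp(2n{-}2)&\Sp(2n)&n\ge3&15&\D_4&\F_4\\
7&\Sp(2n{-}4){\times}\Sp(2){\times}\Sp(2)&\Sp(2n)&n\ge3&16&\Gm\cdot\B_4&\E_6\\
8&\text{any subgroup of type }\A_1&\Sp(4)&&17&\E_6&\E_7\\
9&\SO(n{-}2)&\SO(n)&n\ge7\\ \hline
\end{array}
\]
\[
\begin{array}{rllll}
\multicolumn{5}{l}{\text{Additional cases for }p>0}\\ \hline\hline
18&\G_2&\SL(6)&p=2&\text{irreducible}\\
19&\A_2&\SO(7)&p=3&\text{irreducible}\\
20&\G_2\times\Sp(2n)&\Sp(2n+6)&p=2&n\ge2\\
21&\SO(2n-1)&\Sp(2n)&p=2&n\ge3,\ H\subset\SO(2n)\subset G\\ \hline
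\end{array}
\]
\caption{Pairs of complexity one with $G$ simple.}\label{T1}
\end{table}

In row 3, $\Gm$ is any central subtorus of the group in row 2 which
acts on the two lines by different characters. For $p=0$, rows 1--17
form Panyushev's list. The subgroups in row 21 are not $G$-completely
reducible.

For general $G$ the center plays no role, so let $G=G_1\times\dots\times
G_s$ with $G_j$ simple. Let $H$ be connected reductive, with
projections $H_j\subseteq G_j$. Call $H$ \emph{saturated} if it contains
all connected centers $Z(H_j)^\circ$. A saturated subgroup arises from
$\prod H_j$ by \emph{gluing}: one repeatedly replaces a product of
isogenous simple factors, taken from different $H_j$, by a simple
subgroup $K$ which projects onto each of them. The \emph{diagram} of
$(G,H)$ is the graph whose vertices are the $G_j$ and these glued
factors $K$, with $K$ joined to $G_j$ if it projects non-trivially to
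$G_j$. The pair is \emph{indecomposable} if its diagram is connected.
Every saturated pair is a product of indecomposable ones, and the
complexity is additive.

\begin{Theorem}\label{C}
Let $(G,H)$ be saturated and indecomposable, with $G$ not simple. Then
$c(G,H)\le1$ if and only if, up to isogeny, one of the following holds.
\begin{itemize}
\item[(i)] $H$ is simple and projects onto each $G_j$. Either $s=2$,
and then $c(G,H)=0$, or $s=3$ and $H$ has type $\A_2$, and then
$c(G,H)=1$.
\item[(ii)] A pair from Table~\ref{T2} is glued to the pair $(K,K)$
along the underlined factor $K$. The complexity is given in the last
column.
\item[(iii)] At least two blocks from Table~\ref{T3} are glued along all
their underlined factors, the diagram is a tree, and the total cost $E$
is at most $4$. Then $c(G,H)=\max(0,E-3)$.
\end{itemize}
The isogenies used for gluing are arbitrary.
\end{Theorem}

\begin{table}[ht]
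\small\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{rlllc}
&H_1&G_1&&c\\ \hline\hline
\text{a}&\Gm\cdot\ul{\SL(n)}&\SL(n+1)&n\ge3&0\\
\text{b}&\ul{\SO(n)}&\SO(n+1)&n\ge5&0\\
\text{c}&\ul{\Sp(4)}\times\Sp(2n)&\Sp(2n+4)&n\ge1&0\\
\text{d}&\ul{\SL(n)}&\SL(n+1)&n\ge3&1\\
\text{e}&\Gm\cdot(\ul{\SL(3)}\times\SL(n))&\SL(n+3)&n\ge2&1\\
\text{f}&\ul{\SL(3)}\times\SL(n)&\SL(n+3)&n\ge4&1\\
\text{g}&\ul{\Sp(6)}\times\Sp(2)&\Sp(8)&&1\\
\text{h}&\ul{\G_2}&\SO(7)&&1\\
\text{i}&\ul{\A_2}&\G_2&&1\\ \hline
\end{array}
\]
\caption{Gluing along a factor of rank at least two.}\label{T2}
\end{table}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{lllc}
H&G&&\text{cost}\\ \hline\hline
\Sp(2n)\times\ul{\Sp(2)}&\Sp(2n+2)&n\ge0&1\\
\Gm\cdot(\SL(n)\times\ul{\SL(2)})&\SL(n+2)&n\ge1&2\\
\SL(n)\times\ul{\SL(2)}&\SL(n+2)&n\ge3&2\\
\G_2\times\ul{\Sp(2)}&\Sp(8)&p=2&2\\
\multicolumn{3}{l}{\text{any other spherical pair with $G$ simple, one factor $\A_1$ underlined}}&3\\
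\Sp(4)\times\ul{\Sp(2)}&\Sp(6)\times\Sp(4)&\text{(row c, glued)}&3\\
\SL(2)\times\ul{\SL(2)}&\SL(4)&&3\\
\Sp(2n-4)\times\Sp(2)\times\ul{\Sp(2)}&\Sp(2n)&n\ge3&3\\ \hline
\ul{\Sp(2)}\times\ul{\Sp(2)}&\Sp(4)&&1\\
\Gm\cdot(\ul{\SL(2)}\times\ul{\SL(2)})&\SL(4)&&2\\ \hline
\end{array}
\]
\caption{Blocks for gluing along factors of type $\A_1$.}\label{T3}
\end{table}

Subgroups which are not saturated are determined explicitly in
Proposition~\ref{center}, and this completes the classification. Its
complexity zero part recovers the theorem of \cite{KR2}. For $c\ge2$,
and for non-reductive $H$, Theorem~\ref{A} decides each given case, but
we do not produce lists.

The division of cases in Sections~\ref{sec:irr}--\ref{sec:noncr}
follows \cite{KR1}, with Theorem~\ref{A} in place of the deformation
theorem proved there. The use of saturated pairs and of gluing follows
the characteristic zero treatments in \cite{Mi,Ya,AC}.

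\section{Preliminaries}

\subsection{Notation}
Subgroups are closed and reduced. We write $B=TU$ with $T$ a maximal
torus and $U$ unipotent, and $H'$ for the derived group of $H$. A
subgroup is \emph{small} if it is connected reductive of complexity at
most one.

For an irreducible $B$-variety $Y$, let $c(Y)$ be the smallest
codimension of an orbit and $\Xi(Y)$ the group of characters of
rational $B$-semi-invariants. The rank $\rk Y$ is the rank of
$\Xi(Y)$. Stabilizers are denoted by $B_y$, $U_y$, and fixed point sets
by $Y^A$.

A subgroup is \emph{$G$-completely reducible} if it lies in a Levi
subgroup $L$ of a parabolic subgroup of $G$ (possibly $L=G$) and in no
proper parabolic subgroup of $L$. This is equivalent to Serre's
definition, see \cite[Cor.~3.5]{BMR}.

For $p=2$ there is a bijective isogeny $\SO(2n+1)\to\Sp(2n)$. In
Sections~\ref{sec:irr}--\ref{sec:noncr} we therefore assume that $n$ is
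even whenever $p=2$ and $G=\SO(n)$. The stabilizer of a non-singular
vector in $\SO(2a+2b+2)$ is then $\SO(2a+2b+1)$. Its subgroup
corresponding to $\Sp(2a)\times\Sp(2b)$ is denoted by
$\SO(2a+1)\times\SO(2b+1)$.

\subsection{Basic Results on Complexity}
Complexity is additive on products. It does not increase under a
surjection $G\to\overline G$, and it is unchanged if the kernel is
finite or central. We use these facts and the next lemma freely.

\begin{lemma}\label{mono}
Let $H\subseteq M\subseteq G$. Then
$c(G,M)\le c(G,H)\le c(G,M)+\dim M/H$. If $M$ is connected reductive,
then $c(G,H)\ge c(G,M)+c(M,H)$.
\end{lemma}

\begin{proof}
The first claim is clear. For $x\in G/B$, the group $M_x^\circ$ is
solvable, so $M/M_x^\circ$ maps onto the flag variety of $M$. Hence
$Hx$ has codimension at least $c(M,H)$ in $Mx$.
\end{proof}

We need the following two results. The first is Vinberg's \cite{Vi}
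for $p=0$.

\begin{theorem}[{Knop \cite[\S2]{Kn}}]\label{vinberg}
Let $X$ be an irreducible $G$-variety and $Y\subseteq X$ a closed
irreducible $B$-stable subvariety. Then $c(Y)\le c(X)$ and
$\rk Y\le\rk X$.
\end{theorem}

\begin{theorem}[Knop--Röhrle \cite{KR1}]\label{sph}
Up to isogeny, the proper connected reductive spherical subgroups of
the simple groups are the following.
\begin{itemize}
\item In $\SL(n)$: $\SO(n)$, $S(\GL(m)\times\GL(n-m))$,
$\SL(m)\times\SL(n-m)$ for $2m\ne n$, $\Sp(n)$ for even $n$, and
$\Sp(n-1)$, $\Gm\cdot\Sp(n-1)$ for odd $n$.
\item In $\Sp(2n)$: $\GL(n)$, $\Gm\times\Sp(2n-2)$,
$\Sp(2m)\times\Sp(2n-2m)$, and $\G_2\times\Sp(2)$ for $n=4$, $p=2$.
\item In $\SO(n)$: $\SO(m)\times\SO(n-m)$, $\GL(\lfloor n/2\rfloor)$,
$\SL(n/2)$ for $n\equiv2\bmod4$, $\G_2$ for $n=7,8$, $\Spin(7)$ for
$n=9$, and $\SO(2)\times\Spin(7)$ for $n=10$.
\item $\A_2$, $\A_1\widetilde\A_1$ in $\G_2$; $\B_4$, $\C_3\A_1$ in
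$\F_4$; $\C_4$, $\F_4$, $\D_5$, $\Gm\cdot\D_5$, $\A_5\A_1$ in $\E_6$;
$\Gm\cdot\E_6$, $\A_7$, $\D_6\A_1$ in $\E_7$; $\D_8$, $\E_7\A_1$ in
$\E_8$.
\end{itemize}
\end{theorem}

\section{A Formula for the Complexity}

We prove a formula for $G$-varieties, of which Theorem~\ref{A} is the
homogeneous case. In this section $X$ is an irreducible, locally
closed, $G$-stable subvariety of the projective space of a $G$-module.
Let $A(X)$ be the identity component of the common kernel of $\Xi(X)$
in $T$. The first lemma is standard.

\begin{lemma}\label{torus}
For generic $x\in X$, the maximal tori of $B_x$ are $B$-conjugate to
$A(X)$. The same holds for closed irreducible $B$-stable subvarieties
of $X$.
\end{lemma}

\begin{proof}
Choose semi-invariants whose characters generate $\Xi(X)$. If they are
defined and non-zero at $x$, then these characters are trivial on
$B_x$. Conversely, $k(X)^U$ is generated by semi-invariants, so $A(X)$
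acts trivially on it. By Rosenlicht's theorem this field separates
generic $U$-orbits, so $A(X)$ stabilizes the generic $U$-orbit. Thus
the image of $B_x^\circ$ in $B/U=T$ is $A(X)$. Only the action of $B$
was used.
\end{proof}

The next lemma is a special case of the local structure theorem, cf.\
\cite[Thm.~4.1]{KR1}. We include a short proof.

\begin{lemma}\label{free}
Suppose that no simple coroot is orthogonal to $\Xi(X)$. Then $U_x$ is
finite for generic $x\in X$.
\end{lemma}

\begin{proof}
By the Lie--Kolchin theorem, every rational semi-invariant is a
quotient of two homogeneous $B$-eigenvectors in the homogeneous
coordinate ring of $X$. Such eigenvectors have dominant weights. Hence
a suitable product $f$ of them has a regular dominant weight $\chi$.
Let $M$ be the $G$-module generated by $f$. Evaluation maps
$\{x\in X\mid f(x)\ne0\}$ equivariantly for $B$ to the affine chart
$\Omega=\{f\ne0\}$ of $\mathbb P(M^*)$.

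The $\chi$-weight space of $M$ is $kf$, and all other weights are
lower. So a cocharacter of $T$ contracts $\Omega$ to the point $z$
given by the lowest weight $-\chi$ of $M^*$. As $\chi$ is regular,
$G_z$ is the Borel subgroup opposite to $B$, and $U_z$ is trivial. The
points of $\Omega$ with infinite stabilizer in $U$ form a closed
$T$-stable set which does not contain $z$. This set is therefore empty.
\end{proof}

\begin{lemma}\label{fixed}
Let $A\subseteq T$ be a subtorus, $Z$ an irreducible component of
$X^A$, and $Y$ the closure of $BZ$. Then $c(Y)$ is the smallest
codimension of a $C_B(A)$-orbit in $Z$.
\end{lemma}

\begin{proof}
Let $x$ and $bx$ be fixed by $A$, where $b\in B$. Then $A$ and
$b^{-1}Ab$ are maximal tori of $B_x\cap AU=AU_x$. So $bu$ normalizes
$A$ for some $u\in U_x$. An element of $B$ which normalizes $A$
centralizes it. Hence $Bx\cap X^A=C_B(A)x$.

Now take a geometric quotient by $B$ of a dense open subset of $Y$. Its
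restriction to $Z$ is dominant, and the fibers of this restriction are
$C_B(A)$-orbits.
\end{proof}

\begin{theorem}\label{general}
We have
\[
c(X)=\max_A\big(\dim X^A-\dim C_B(A)+\dim A\big),
\]
where $A$ runs through the subtori of $T$ with $X^A\ne\varnothing$. The
smallest dimension of a subtorus attaining the maximum is
$\rk G-\rk X$.
\end{theorem}

\begin{proof}
Let $A$, $Z$, $Y$ be as in Lemma~\ref{fixed}. The group $L=C_G(A)$ is
connected reductive with Borel subgroup $C_B(A)$, and it acts on $Z$.
By Theorem~\ref{vinberg} and Lemma~\ref{fixed},
\begin{equation}\label{chain}
c(X)\ \ge\ c(Y)\ \ge\ \dim Z-\dim C_B(A)/A .
\end{equation}
The second inequality is an equality if and only if $C_B(A)/A$ has
finite generic stabilizers on $Z$.

Take $A=A(X)$. By Lemma~\ref{torus} we can choose $Z$ with $Y=X$, and
then $A$ is a maximal torus of $B_z$ for generic $z\in Z$. Apply
Lemma~\ref{torus} to the $L$-variety $Z$. It gives $A(Z)=A$. Every root
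of $L$ vanishes on $A$, and so has a non-zero multiple in $\Xi(Z)$. By
Lemma~\ref{free}, $C_U(A)$ has finite generic stabilizers on $Z$. Hence
so has $C_B(A)/A$, and both inequalities in \eqref{chain} are
equalities. This proves the formula. It also shows that the maximum is
attained at $A(X)$, which has dimension $\rk G-\rk X$.

Let $A$ be any subtorus attaining the maximum, and let
$\dim Z=\dim X^A$. Equality in \eqref{chain} shows that $A$ is a
maximal torus of $B_z$ for generic $z\in Z$. So
$\rk G-\dim A=\rk Y\le\rk X$, by Lemma~\ref{torus} and
Theorem~\ref{vinberg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Chevalley's theorem, Theorem~\ref{general} applies to $X=G/H$. A
point $x=gH$ is fixed by $A$ if and only if $A_1=g^{-1}Ag$ lies in $H$.
In that case
\[
\dim C_G(A)x=\dim C_G(A_1)-\dim C_H(A_1)=\dim(\Lie G/\Lie H)^{A_1}
=\dim(T_xX)^A .
\]
So the $C_G(A)$-orbits in $X^A$ are open, and
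$\dim X^A-\dim C_B(A)+\dim A$ is the largest value of
$\delta_{A_1}(G,H)$ on the conjugates $A_1\subseteq H$ of $A$. Finally,
every subtorus of $H$ is $H$-conjugate into $T_H$ and $G$-conjugate
into $T$.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] $c(C_G(A),C_H(A))\le c(G,H)$ for every torus $A\subseteq H$.
\item[(ii)] The complexity and the rank of $G/H$ depend only on $\rk G$
and the weights of $T_H$ in $\Lie G$ and $\Lie H$, and not on $p$.
\item[(iii)] Let $H$ be connected reductive and contained in a
parabolic subgroup $P$. Let $L\supseteq T_H$ be a Levi subgroup of $P$,
with projection $\pi:P\to L$. Then $c(G,H)=c(G,\pi(H))$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), note that
$\delta_{A_1}(C_G(A),C_H(A))\le\delta_{AA_1}(G,H)$. Part (ii) is
immediate. In (iii), $H\to\pi(H)$ is a bijective isogeny which is the
identity on $T_H$, so it preserves all $\delta_A$.
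\end{proof}

\begin{remark}
Let $H=SN$ be connected with $S\subseteq T$ and $N\subseteq U$, and put
$\mathfrak m=\Lie U/\Lie N$. Then
$\delta_A=\dim\mathfrak m^A-\dim S/A$. So $c(G,H)$ is
$\dim\mathfrak m$ minus the rank of the group generated by the weights
of $S$ in $\mathfrak m$. This extends Avdeev's criterion to all
complexities and all $p$.
\end{remark}

We often use Corollary~\ref{cor}(i) in the following form. Let $G$ be
classical with natural module $V$, where $\SL(V)$ is replaced by
$\GL(V)$ and the scalars are added to $H$. Suppose that a direct factor
of $H$ is a general linear, symplectic or orthogonal group, which acts
on $V$ through one copy of its natural module and trivial composition
factors. In the linear case we mean $G=\GL(V)$. Let $A\cong\Gm$ be the
subtorus of this factor which acts non-trivially on just one line,
respectively one hyperbolic plane. Then $(C_G(A),C_H(A))$ is the
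product of $(A,A)$ and a pair of the same shape, in which the ranks of
$G$ and of the factor have dropped by one. We call repeated passage to
this pair \emph{shrinking}. \emph{Shrinking does not increase the
complexity.}

\section{Special Cases}

\begin{lemma}\label{ranktwo}
Rows 8, 18, 19 of Table~\ref{T1} have complexity one. So do the
diagonal subgroups $\G_2\subset\SO(7)\times\G_2$,
$\A_2\subset\G_2\times\A_2$ and $\A_2\subset\A_2\times\A_2\times\A_2$.
\end{lemma}

\begin{proof}
In all cases $\delta=1$. In row 8 the only other subtorus is $T_H$, and
its centralizer has $\nu\le1$.

In the other cases $H$ has rank two and no root of $G$ vanishes on
$T_H$, so $\delta_{T_H}=0$. For a one-dimensional $A$, let $n$ be the
number of positive roots of $G$ vanishing on $A$. Then $\delta_A=n-3$
if a root of $H$ vanishes on $A$, and $\delta_A=n-1$ otherwise.

The non-zero weights of the modules of dimension $6$ and $7$ are
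$\pm a_1,\pm a_2,\pm a_3$, with $a_1+a_2+a_3=0$. On the kernels of
$a_i$ and of $a_i-a_j$ one finds $n=3$ and $n=2$ for both pairs with
$H=\G_2$. For $\A_2$ in $\SO(7)$ and in $\G_2\times\A_2$, one finds
$n=2$ on the kernels of the roots of $H$ and $n\le1$ otherwise. For
the last pair, $n=3$ on these kernels and $n=0$ otherwise. Thus
$\delta_A\le0$ for $A\ne1$.
\end{proof}

For linear and symplectic groups we evaluate $\delta_A$ as follows.
Sort the weights $\eps_1,\dots,\eps_n$ of the natural module of
$\GL(n)$ or $\Sp(2n)$ into \emph{classes} according to their
restriction to $A$, up to sign in the symplectic case. A class of size
$m$ contributes $\binom m2$ to $\nu$ of the centralizer and $m^2$ to
its dimension. The exception is the \emph{zero class} in the symplectic
case, which contributes $m^2$ and $2m^2+m$. If the weights form a basis
of the characters of $T_H$, then $\dim A$ is at most the number of
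classes other than the zero class.

\begin{proposition}\label{g2}
Let $p=2$. Then $\G_2\times\Sp(2n)\subset\Sp(2n+6)$ is spherical for
$n=1$ and has complexity one for $n\ge2$.
\end{proposition}

\begin{proof}
Let $D$ be the projection of $A$ to $\G_2$ and put
$d=\dim C_{\G_2}(D)/D$. Let a class consist of $s$ of the weights $a_i$
and $m$ weights of $\Sp(2n)$. Then $\dim A-\dim D$ is at most the
number of non-zero classes with $s=0$. Hence $\delta_A+d$ is at most
the sum of the following contributions.
\begin{itemize}
\item The zero class gives $(s+m)^2-2m^2-m\le2s^2-s$.
\item A non-zero class with $s=0$ gives $\binom m2-m^2+1\le0$.
\item A non-zero class with $s\ge1$ gives $\binom{s+m}2-m^2$. This is
at most $0$ for $s=1$ and at most $2$ for $s=2$. The value $s=3$ is
impossible, since $a_1+a_2+a_3=0$.
\end{itemize}
If no root of $\G_2$ vanishes on $D$, then all contributions are at
most $0$. If a root vanishes on $D\ne1$, then $d=3$, at most one $a_i$
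vanishes, and at most one class has $s=2$. So $\delta_A\le1+2-3=0$. If
$D=1$, then $\delta_A\le15-14=1$, and $\delta_A\le13-14$ when $n=1$.
Finally, for $n\ge2$ the pair shrinks to $n=2$, where $\delta=1$.
\end{proof}

The case $n=1$ is the exceptional example of \cite[Prop.~4.5]{KR1},
which was established there by representation theory.

\begin{lemma}\label{counts}
\begin{itemize}
\item[(i)] $c(\Sp(2n+4),\Sp(2n)\times\Sp(2))=3$ for $n\ge1$.
\item[(ii)] The glued pairs in Theorem~\ref{C}(ii) have complexity at
most the value in Table~\ref{T2}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The pair shrinks to $n=1$, where $\delta=3$. Let a class contain
$m$ weights of $\Sp(2n)$ and $s\le1$ weights of $\Sp(2)$. The zero
class contributes $(m+s+1)^2-2m^2-m-3s\le3$ to $\delta_A$. Any other
class contributes $\binom{m+s}2-m^2-s^2+1\le0$.

(ii) For the glued pair,
$\delta_A=\delta_A(G_1,H_1)+\nu(C_K(A))$, whichever isogeny is used for
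gluing. So we may use the identity. Rows a--c are spherical for $p=0$
by \cite{Bri,Mi}, hence for all $p$ by Corollary~\ref{cor}(ii). Row d
has codimension one in row a. Rows h and i are in Lemma~\ref{ranktwo}.

In rows e--g, let a class contain $s\le3$ weights of $K$ and $m$
weights of the other factor. Unless it is the zero class, it
contributes
\[
q(s,m)=\tbinom{s+m}2+\tbinom s2-s^2-m^2+1=sm-s+1-\tbinom{m+1}2 .
\]
We have $q\le0$, except that $q(3,2)=q(3,3)=1$. This settles row e,
where we work with $\GL(3)\times\GL(n)$. In row g we have $m\le1$, and
the zero class contributes $2sm-s-m^2-m\le1$.

In row f we pass to the subgroup of codimension one in
$\GL(3)\times\GL(n)$ which is generated by the scalars and
$\SL(3)\times\SL(n)$. This lowers $\dim C_H(A)$ by one. It also lowers
the bound for $\dim A$ by one, unless $ns=3m$ for every class. In that
case either $s\le2$ throughout, or there is a single class and it has
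$m=n\ge4$. So $q\le0$ for all classes, and $\delta_A\le1$.
\end{proof}

\begin{lemma}\label{exc}
\begin{itemize}
\item[(i)] Let $G$ be of type $\E_6$, $\E_7$ or $\E_8$, and let
$M\A_1$ be the subgroup $\A_5\A_1$, $\D_6\A_1$ or $\E_7\A_1$. Then
$c(G,M)\ge3$ and $c(G,\Gm\cdot M)\ge2$.
\item[(ii)] If $\B_4\subset\E_6$ lies in $\D_5$ or in $\F_4$, then
$c(\E_6,\B_4)\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $A$ be the connected center of a Levi subgroup of type $\D_4$
which contains the factor $\A_1$. Then $A\subset M$, and $C_M(A)/A$ has
type $\A_1^3$. So $\delta_A(G,M)=12-9=3$.

(ii) A long root subgroup of $\B_4$ is a root subgroup of $\E_6$. Let
$A$ be the image of its coroot. Then $C_G(A)/A$ has type $\A_5$ and
$C_H(A)/A$ has type $\A_1\B_2$. So $\delta_A=15-13=2$.
\end{proof}

\begin{corollary}\label{sound}
All pairs in Table~\ref{T1} have complexity one.
\end{corollary}

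\begin{proof}
Rows 8 and 18--20 were just treated. The other rows up to 17 have
complexity one for $p=0$ by \cite{Pa2}, see also
\cite[Table~2.2]{Ti}. So Corollary~\ref{cor}(ii) applies to them. In
row 21, $H$ fixes a vector and projects onto the group of row 6, so
Corollary~\ref{cor}(iii) applies.
\end{proof}

\section{Irreducible Subgroups of Classical Groups}\label{sec:irr}

\begin{lemma}\label{irr}
Let $G$ be $\SL(n)$, $\Sp(n)$, or $\SO(n)$ with $n\ge4$ in the last
case. Let $H\subsetneq G$ be connected, irreducible on the natural
module $V$, and such that $\delta(G,H)\le1$. Then $H$ is one of the
following.
\begin{itemize}
\item In $\SL(n)$: $\SO(n)$, $\Sp(n)$, or $\G_2$ with $n=6$, $p=2$.
\item In $\Sp(n)$: $\A_1$ with $n=4$, or $p=2$ and one of $\SO(n)$,
$\G_2$ $(n=6)$, $\Spin(7)$ $(n=8)$.
\item In $\SO(n)$: $\A_1$ $(n=4,5)$, $\A_2$ $(n=7$, $p=3)$, $\G_2$
$(n=7)$, $\Spin(7)$ or $\Sp(4)\otimes\Sp(2)$ $(n=8)$.
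\end{itemize}
\end{lemma}

\begin{proof}
The group $H$ is semisimple and $\dim H\ge\nu(G)-1\ge n(n-2)/4-1$.

Suppose that $H$ is not simple, or that $V$ has more than one factor in
Steinberg's tensor decomposition. Then $V=V_1\otimes V_2$ with
dimensions $a\ge b\ge2$. If $G=\SL(n)$, then
$a^2+b^2-2\ge\binom{ab}2-1$. This gives $a=b=2$ and $H=\SO(4)$.
Otherwise both $V_i$ are self-dual, so
$\binom{a+1}2+\binom{b+1}2\ge ab(ab-2)/4-1$. This gives $b=2$ and
$a\le4$. For $a=2$, $H$ is $\SO(4)$ or has type $\A_1$. For $a=3$ we
have $G=\Sp(6)$ and $\dim H\le6$, which is too small. For $a=4$ we need
$\dim H\ge11$, which leaves $\Sp(4)\otimes\Sp(2)\subset\SO(8)$.

In the remaining case $H$ is simple, and we may take $V$ to be
restricted. We have $n\le1+\sqrt{4\dim H+5}$. By \cite{Lu}, either the
image of $H$ is a classical group on its natural module, or $(H,n)$ is
one of
\[
(\A_1,4),\ (\A_1,5),\ (\A_2,6),\ (\A_2,7)_{p=3},\ (\A_4,10),\
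(\Spin(7),8),\ (\G_2,7)_{p\ne2},\ (\G_2,6)_{p=2}.
\]
The modules $(\A_2,6)$ and $(\A_4,10)$ are not self-dual. Testing
$\delta\le1$ in each classical group which contains $H$ gives the list.
\end{proof}

\section{$G$-Completely Reducible Subgroups of Classical Groups}
\label{sec:cl}

In this section $H$ is a small, $G$-completely reducible subgroup of a
classical group $G$ with natural module $V$. To exclude a candidate we
shrink it, or a subgroup containing it, until $\delta\ge2$.

\begin{lemma}\label{sl}
If $G=\SL(V)$, then $H$ is spherical or appears in rows 1--4 or 18.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_r$ with $V_i$ simple. The image $H_i$
of $H'$ in $\SL(V_i)$ is small, so it is $\SL(V_i)$ or is listed in
Lemma~\ref{irr}. This settles $r=1$. If $r\ge4$, or if $r=3$ and two
summands have dimension at least $2$, then $H$ lies in a Levi subgroup
which shrinks to block sizes $(1,1,1,1)$ or $(2,2,1)$. There
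$\delta=3$ or $2$.

Let the dimensions be $(n,1,1)$. If $H_1\ne\SL(n)$, then $n\ge3$ and
$\dim H_1\le\binom{n+1}2$, so $\delta\ge n-1\ge2$. Thus
$H=Z\cdot\SL(n)$ with a torus $Z$. If $\dim Z=2$ we get row 2.
Otherwise $\delta\le1$ forces $n\ge3$. If $Z$ acts on both lines by the
same character, then $H$ lies in a group which shrinks to
$\Gm\subset\SL(3)$, with $\delta=2$. This leaves row 3.

Let the dimensions be $(a,b)$, and suppose first that $H_1=\SL(a)$ and
$H_2=\SL(b)$. If $H'=H_1\times H_2$, then $H$ is spherical or in row 1.
Otherwise $a=b\ge2$, $H'$ is diagonal, and $\delta\ge a^2-a\ge2$.

Now let $H_1\ne\SL(a)$. Shrinking to $b=1$ gives
$\dim H_1\ge\binom{a+1}2-2$. So $H_1=\Sp(a)$ with $a\ge4$. For $b=1$,
$H$ is spherical. If $b\ge2$, shrinking to $b=2$ gives $\delta=a-3$, so
$a=4$. Then $b=3$ gives $\delta=2$, and $b=2$ leaves only row 4.
\end{proof}

\begin{lemma}\label{decomp}
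Let $G$ be $\Sp(V)$ or $\SO(V)$. Then one of the following holds.
\begin{itemize}
\item[(i)] $V=V_1\perp\dots\perp V_r$, where each $V_i$ is a
non-degenerate submodule which is either simple or the sum of two
totally singular simple submodules.
\item[(ii)] $p=2$, $G=\SO(V)$, and $H$ is $G_v$-completely reducible in
the stabilizer $G_v$ of a non-singular vector $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $H$ lies in a Levi subgroup $\prod\GL(W_i)\times G_0$, where
$G_0$ is classical on $V_0$, the $W_i$ are simple, and $V_0$ has no
non-zero totally singular submodule. A simple submodule of $V_0$ is
therefore either non-degenerate, in which case we split it off, or it
is a non-singular line $kv$ with $p=2$ and $G=\SO(V)$. In the second
case $H$ lies in the Levi subgroup $\prod\GL(W_i)\times(G_0)_v$ of
$G_v$, and in none of its proper parabolic subgroups.
\end{proof}

In case (i), let $H_i$ be the image of $H$ in the classical group of
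$V_i$. It is small. If it is a proper subgroup, then it lies in
$\GL(\frac12\dim V_i)$ or is listed in Lemma~\ref{irr}.

\begin{lemma}\label{sp}
Let $G=\Sp(2n)$ with $n\ge3$. Then $H$ is one of $G$, $\GL(n)$,
$\SL(n)$, $\Sp(2a)\times\Sp(2b)$, $\Gm\times\Sp(2n-2)$, $\Sp(2n-2)$,
$\Sp(2n-4)\times\Sp(2)\times\Sp(2)$, or else $p=2$ and $H$ is one of
\[
\SO(2a)\times\Sp(2b),\quad\G_2\times\Sp(2b)\quad(b\ge0),\qquad
\Spin(7),\quad\Spin(7)\times\Sp(2),\quad\G_2\times\SO(2).
\]
Up to isogeny, each of these is spherical or appears in
Table~\ref{T1}.
\end{lemma}

\begin{proof}
For $r=1$ use Lemma~\ref{irr}, and note that a subgroup of $\GL(n)$
must have codimension at most one.

Let $r\ge3$. Products of symplectic groups of ranks $(1,1,1,1)$ and
$(2,2,1)$ have $\delta=4$ and $2$. So by shrinking, the ranks are
$(m,1,1)$. If a projection to $\Sp(2)$ is proper, we shrink to
$\Gm\times\Sp(2)\times\Sp(2)$, with $\delta=2$. If $m\ge2$ and
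$H_1\ne\Sp(2m)$, then $\dim H_1\ge m^2+4m-3$. This leaves
$H_1=\SO(2m)$, which shrinks to the previous case. If two factors
$\Sp(2)$ are replaced by a diagonal, we shrink to $m=1$ and get
$\delta\ge3$. So $H$ is the full product.

Let $r=2$, with ranks $(a,b)$. If $H_1\ne\Sp(2a)$, then shrinking to
$b=1$ gives $\dim H_1\ge a^2+2a-3$. So either $a=1$ and
$H_1\subseteq\Gm$, or $p=2$ and $H_1$ is $\SO(2a)$, $\G_2$ or
$\Spin(7)$. The last group requires $b=1$, since $b=2$ gives
$\delta=5$.

Suppose that $H_2=\Sp(2b)$. Then $H=H_1\times H_2$ is listed, unless
the two projections share a simple factor. A shared factor needs
$H_1=\Sp(2a)$ with $a=b\ge2$, or $H_1=\SO(4)$ with $b=1$. Both give
$\delta\ge3$.

Suppose that both projections are proper. As $n\ge3$, we have $p=2$,
and each $H_i$ is $\G_2$ or lies in $\SO(V_i)$. The group
$\SO(2a)\times\SO(2b)$ shrinks to $a=b=1$, with $\delta=2$. The groups
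$\G_2\times\G_2$, $\G_2\times\SO(4)$ and $\G_2\subset\Sp(8)$ have
$\delta=8$, $5$ and $2$. This leaves $\G_2\times\SO(2)$.

The last assertion follows by transferring the cases with $p=2$ to
$\SO(2n+1)$, except for $\G_2\times\Sp(2b)$ with $b\ge1$, which is
covered by Proposition~\ref{g2}.
\end{proof}

\begin{lemma}\label{so}
Let $G=\SO(n)$ with $n\ge7$. Then $H$ is spherical or appears in rows
9--14 or 19.
\end{lemma}

\begin{proof}
Assume first case (i) of Lemma~\ref{decomp}. Two summands of dimension
one can be merged into a hyperbolic plane, so we may assume that there
is at most one. If $r\ge3$, then $H$ lies in a product of three
orthogonal groups which shrinks to dimensions $(a,b,c)$ with
$a,b\in\{2,3\}$ and $c\in\{1,2\}$. All of these have $\delta\ge2$.

Let $r=1$. If $V$ is simple, use Lemma~\ref{irr} and triality.
Otherwise $n=2m$ and $H\subseteq\GL(m)$ is irreducible with
$\dim H\ge m^2-m-1$. By Lemma~\ref{irr}, $H$ is $\GL(m)$, $\SL(m)$, or
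$\Gm\cdot\Sp(4)$ with $m=4$. In the last case let $A$ be the center of
$\GL(2)\subset\Sp(4)$. Then $\delta_A=6-4=2$.

Let $r=2$, with dimensions $(a,b)$. Suppose that $H_1=\SO(a)$ and
$H_2=\SO(b)$. Then $H$ is their product, which is spherical, or they
share a simple factor. The latter needs $\{a,b\}=\{3,4\}$ or
$a=b\ge4$, and gives $\delta\ge3$. If $H_1=1$ with $a=2$ and
$H_2=\SO(b)$, we get row 9. Up to symmetry, it remains to treat
$H_1\ne\SO(a)$ with $a\ge4$. Then $H_1$ is $\G_2$ or $\Spin(7)$, or
else $\dim H_1\le a^2/4$. We have $H\subseteq H_1\times\SO(b)$, and
this product has
\[
\delta=\lfloor(a+b-1)^2/4\rfloor-\tbinom b2-\dim H_1 .
\]
Let $\dim H_1\le a^2/4$. Then $\delta\ge2$ for $b=3$, for $b=2$ and
$a\ge5$, and for $a=b=4$. By shrinking, $b=1$. Then
$\dim H_1\ge\lfloor a^2/4\rfloor-1$ and $a\ge6$, so $H$ is $\GL(a/2)$
or $\SL(a/2)$.

For $H_1=\G_2$ and $b=2,3,4$ we get $\delta=1,3,5$. So $b\le2$, and $H$
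is $\G_2\subset\SO(8)$ or in row 12. For $H_1=\Spin(7)$ and $b=3,4,5$
we get $\delta=1,3,5$. So $b\le3$, and $H$ is spherical or in rows 13
or 14.

Now assume case (ii), with $n=2m+2$. The image of $H$ in $\Sp(2m)$ is
listed in Lemma~\ref{sp}, and $\nu(G)=m^2+m$. The groups $\GL(m)$,
$\SL(m)$, $\Spin(7)\times\Sp(2)$ and $\G_2\times\SO(2)$ have
$\delta\ge3$ in $G$. For $b\ge1$, the groups $\G_2\times\Sp(2b)$ and
$\Sp(2b)\times\Sp(2)\times\Sp(2)$ shrink to $b=1$, with $\delta=3$. For
$a,b\ge1$, the group $\SO(2a)\times\Sp(2b)$ shrinks to $a=b=1$, with
$\delta=2$. This also excludes $\Sp(2m-2)$. The remaining images are
$\Sp(2m)$, $\Sp(2a)\times\Sp(2b)$ and $\G_2$, which give spherical
subgroups, and $\SO(2m)$ and $\Spin(7)$, which give rows 9 and 13.
\end{proof}

The group $G=\Sp(4)$ needs no assumption of complete reducibility. A
small subgroup has dimension at least $3$. So it has type $\A_1$, or it
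has rank two and contains a maximal Levi subgroup, which is spherical.

\section{$G$-Completely Reducible Subgroups of Exceptional Groups}

\begin{lemma}\label{exceptional}
Let $G$ be of exceptional type and let $H$ be small and $G$-completely
reducible. Then $H$ is spherical or, up to isogeny, appears in rows
15--17.
\end{lemma}

\begin{proof}
Let $H\ne G$. For $\G_2,\F_4,\E_6,\E_7,\E_8$ we have
$\dim H\ge5,23,35,62,119$, respectively. In the first two cases this
forces $\rk H=\rk G$. The subsystem subgroups of sufficient dimension
are, up to isogeny, $\A_2$ and $\A_1\widetilde\A_1$ in $\G_2$, and
$\B_4$, $\C_3\A_1$ and $\D_4$ in $\F_4$.

Let $G$ be of type $\E$. Then $H$ lies in a proper Levi subgroup or in
a reductive maximal connected subgroup. By the classification of the
latter \cite{LS,CST} and the dimension bound, $H$ lies in one of the
following groups $M$:
\[
\Gm\cdot\D_5,\ \A_5\A_1,\ \F_4,\ \C_4\subset\E_6;\qquad
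\Gm\cdot\E_6,\ \D_6\A_1,\ \A_7\subset\E_7;\qquad
\E_7\A_1,\ \D_8\subset\E_8 .
\]
The projection of $H$ to the largest simple factor of $M$ is small. By
Section~\ref{sec:cl}, Corollary~\ref{cor}(iii) and induction on the
rank, proper small subgroups of
$\A_5,\A_7,\C_4,\D_6,\D_8,\E_6,\E_7$ have dimension at most
$25,49,28,55,105,52,79$. These are too small. In $\D_5$ only $\B_4$ is
large enough, and in $\F_4$ only $\B_4$ and, for $p=2$, $\C_4$.

So $H$ contains the largest simple factor of $M$, or $G=\E_6$ and $H$
is $\B_4$, $\Gm\cdot\B_4$ or $\C_4$. After Lemma~\ref{exc}, only
spherical subgroups and rows 16 and 17 remain.
\end{proof}

\section{Non-$G$-Completely Reducible Subgroups}\label{sec:noncr}

Let $H$ be connected reductive, and let $P$ be minimal among the
parabolic subgroups containing $H$. Choose $L$ and $\pi$ as in
Corollary~\ref{cor}(iii). Then $H^*=\pi(H)$ is $G$-completely
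reducible and has the same complexity as $H$. The two groups share the
maximal torus $T_H$, and their roots are proportional.

\begin{lemma}\label{weights}
If no weight of $T_H$ in $\Lie R_u(P)$ is a non-zero rational multiple
of a root of $H^*$, then $H=H^*$.
\end{lemma}

\begin{proof}
The variety $P/L$ is $T_H$-equivariantly isomorphic to $\Lie R_u(P)$.
For a root $\alpha$ of $H$, the map $U_\alpha\to P/L$ is thus an
equivariant polynomial map from $\mathbb G_a$ which vanishes at $0$.
Its coefficients have weights which are positive multiples of $\alpha$.
So the map is zero, and $U_\alpha\subseteq L$.
\end{proof}

\begin{proposition}\label{noncr}
Let $G$ be simple, and let $H$ be of complexity one and not
$G$-completely reducible. Then $(G,H)$ is isogenous to a pair in row 8
or row 21.
\end{proposition}

\begin{proof}
We may assume that $G$ is not isogenous to $\Sp(4)$. If $H^*$ contains
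$Z(L)^\circ$, then Lemma~\ref{weights} applies, because no weight of
$\Lie R_u(P)$ vanishes on $Z(L)^\circ$. So $H^*$ lies in a proper Levi
subgroup without containing its connected center. By the previous two
sections, $H^*$ is in one of the rows 1, 3, 5, 6, 9, 10, 11, 13, 17.

Restrict the weights of $\Lie R_u(P)$ to the derived group of $H^*$. In
row 1 they are non-trivial on both factors. In rows 3, 5, 10, 11 they
are among the weights $0$, $\pm\eps_i$, $\pm2\eps_i$,
$\pm(\eps_i+\eps_j)$ of some $\SL(m)$ with $m\ge3$. In rows 13 and 17,
and in row 9 with $n$ even, they are minuscule weights of $\B_3$,
$\E_6$ and $\D_m$ with $m\ge3$. None of these is a non-zero multiple of
a root.

There remain $\Sp(2n-2)\subset\Sp(2n)$ and, for $p\ne2$,
$\SO(2n-1)\subset\SO(2n+1)$, with $n\ge3$. We may assume $p>0$, and we
argue as in \cite[\S8]{KR1}. Let $W$ be the natural module of $H^*$.
Then $R_u(P)/U_0=W$, where $U_0$ is trivial or is a root subgroup
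centralized by $P'$. The group $H$ is the derived group of $HU_0$. For
large $s$ there is an isogeny $\psi:H^*\to H$ such that $\pi\psi$ is
the $s$-th power of the Frobenius map. This gives a class in
$H^1(H^*,W^{(s)})$ which determines $H$ up to conjugacy. The zero class
corresponds to $H^*$.

Since $W$ is a simple Weyl module, $H^1(H^*,W)=0$. The first cohomology
of the Frobenius kernel of $H^*$ with trivial coefficients is zero,
except that it is $W^{(1)}$ for $p=2$, see \cite[II.12.2]{Ja}. The
inflation--restriction sequence now shows that $H^1(H^*,W^{(s)})$ is
zero for $p\ne2$, and has dimension at most one for $p=2$. The torus
$Z(L)^\circ$ acts on it by a non-trivial character. So there is at most
one class of subgroups $H$ not conjugate to $H^*$, and only for $p=2$.
The group in row 21 represents it, as it does not act semisimply on
the natural module of $G$.
\end{proof}

Theorem~\ref{B} follows from Corollary~\ref{sound},
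Section~\ref{sec:cl}, Lemma~\ref{exceptional} and
Proposition~\ref{noncr}.

\section{Subgroups of Semisimple Groups}

Let $\CK$ be a set of simple factors of a connected reductive subgroup
$H\subseteq G$. Let $H^\CK$ be the product of $Z(H)^\circ$ and the
other simple factors, and put $e(\CK)=c(G,H^\CK)$. By
Lemma~\ref{mono},
\begin{equation}\label{e1}
e(\CK)\ge\sum_{K\in\CK}\nu(K),\qquad
e(\CK)\ge\delta(G,H)+\sum_{K\in\CK}\dim K .
\end{equation}
The second bound may be applied after shrinking a factor outside $\CK$.

Split $G$ into direct factors, and let $e_i(\CK)$ be the corresponding
number for the projection of $H$ and $\CK$ to the $i$-th factor. The
group $H^\CK$ lies in the product of its projections, so
\begin{equation}\label{e2}
c(G,H)\ge\sum_ie_i(\CK)-\sum_{K\in\CK}\dim K .
\end{equation}
Suppose that $H$ is small and that $\CK$ consists of glued factors
which occur in $H_j$. Split $G$ into $G_j$ and the rest, and write
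$\beta(K)=\dim K-\nu(K)$. Then \eqref{e1} and \eqref{e2} give
\begin{equation}\label{e3}
e_j(\CK)\le1+\sum_{K\in\CK}\beta(K),\qquad\text{hence}\qquad
\delta(G_j,H_j)+\sum_{K\in\CK}\nu(K)\le1 .
\end{equation}
The next two lemmas determine the pairs which satisfy this condition.

\begin{lemma}\label{big}
Let $G$ be simple, let $H\ne G$ be small, and let $K$ be a simple
factor of $H$ with $\rk K\ge2$ and $e(K)\le\beta(K)+1$. Then $(G,H,K)$
is, up to isogeny, in Table~\ref{T2}, and $e(K)-\beta(K)$ is at least
the value in the last column.
\end{lemma}

\begin{proof}
We have $e(K)-\beta(K)\ge\delta(G,H)+\nu(K)$. For the two-parameter
families in Theorem~\ref{sph}, with $K$ in the first factor, the
right-hand side is as follows.
\[
\begin{array}{l|ccc}
&n=1&n=2&n=3\\ \hline
S(\GL(m)\times\GL(n)),\ m\ge3&0&m-2\\
\Sp(2m)\times\Sp(2n),\ m\ge2&m-2&3m-6\\
\SO(m)\times\SO(n),\ m\ge5&0&\lfloor(m-1)/2\rfloor&m-2
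\end{array}
\]
Larger $n$ shrink to these. This gives rows a, b, c, e, g. The subgroup
$\SL(m)\times\SL(n)$ can therefore occur only for $n=1$ or $m=3$. It
gives rows d and f, since the value is $2$ for $m=3$ and $n=2,3$. For
$K=\G_2$ in $\G_2\times\Sp(2n)$, shrinking to $n=1$ gives $5$.

For every other choice of $(G,H,K)$ from Theorem~\ref{sph} and
Table~\ref{T1}, direct evaluation gives $\delta(G,H)+\nu(K)\ge2$, with
these exceptions. The value is $1$ for $\G_2\subset\SO(7)$ and
$\A_2\subset\G_2$, which are rows h and i. The pairs
$\Sp(4)\subset\SL(4)$, $\GL(3)\subset\SO(6)$ and $\SL(3)\subset\SO(6)$
are isogenous to members of rows b, a and d.
\end{proof}

\begin{lemma}\label{small}
Let $G$ be simple and let $H$ be small.
\begin{itemize}
\item[(i)] A factor $K$ of type $\A_1$ has $e(K)\le3$ if and only if
$(G,H,K)$ is a block with one underlined factor. Then $e(K)$ is the
cost of the block.
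\item[(ii)] A set $\CK$ of at least two such factors has
$e(\CK)\le1+2|\CK|$ only for the last two blocks of Table~\ref{T3}.
Then $e(\CK)$ exceeds the cost by $3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the blocks of cost $1$, the group $H^K$ is in Table~\ref{T1}.
For those of cost $2$, it has codimension one in a group from rows 2, 3
or 12, up to isogeny, so $e(K)\le2$. Equality holds because
$\Gm\subset\SL(3)$ and $\G_2\subset\Sp(8)$ have $\delta=2$, and the
other cases lie in groups which shrink to the first of these.

If $H$ is spherical, then $e(K)\le3$. The other spherical pairs with a
factor of type $\A_1$ are:
\begin{itemize}
\item $\SL(2),\SO(3)\subset\SL(3)$, $\SO(4)\subset\SL(4)$,
$\GL(2),\Gm\times\Sp(2)\subset\Sp(4)$,
$\A_1\widetilde\A_1\subset\G_2$ and $\C_3\A_1\subset\F_4$, all with
$\delta=0$;
\item $\SO(m)\times\SO(n)$ with $m\ge3$ and $n=3,4$, which shrinks to
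$m\le4$, with $\delta=0$;
\item the three pairs in Lemma~\ref{exc}(i).
\end{itemize}
So $e(K)=3$ for all of them. In Table~\ref{T1}, factors of type $\A_1$
occur in rows 1 and 2 for $n=2$, and in rows 4, 7, 8, 14. Rows 2, 4, 8,
14 have $\delta=1$, so $e(K)\ge4$. In row 1, Theorem~\ref{A} gives
$c(\SL(4),\SL(2))=3$. For row 7 use Lemma~\ref{counts}(i).

(ii) Go through the pairs just listed. Apart from the last two blocks,
those with two factors of type $\A_1$ have $\delta\ge0$, after
shrinking a factor outside $\CK$ if necessary. Then
$e(\CK)\ge3|\CK|>1+2|\CK|$. For the two blocks, $c(\Sp(4),1)=4$ and
$c(\SL(4),\Gm)=5$.
\end{proof}

The block $\Sp(4)\times\Sp(2)\subset\Sp(6)\times\Sp(4)$ is spherical
with $\delta=0$. So here too $e(K)=3$ is the cost.

\begin{lemma}\label{glue}
Let $(G,H)$ be obtained from pairs $(G^i,H^i)$, $1\le i\le r$, by
gluing one factor $K_i$ of type $\A_1$ from each. Let $c_i$ be their
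complexities and $e_i=e(K_i)$. Then
\[
c(G,H)=\max\Big(\sum c_i,\ \sum e_i-3\Big).
\]
\end{lemma}

\begin{proof}
Both terms are lower bounds, by Lemma~\ref{mono} and \eqref{e2}. Let
$K$ be the glued factor and $R=H^K$. Let $A\subseteq T_H$ have
projections $A_i$. If $A\subseteq R$, then
$\delta_A(G,H)=\delta_A(G,R)-3\le\sum e_i-3$. Otherwise no $A_i$
centralizes $K_i$. Then
\[
\dim C_H(A)=\sum\dim C_{H^i}(A_i)-(r-1),\qquad
\dim A-1=\dim A\cap R\le\sum(\dim A_i-1).
\]
So $\delta_A(G,H)\le\sum\delta_{A_i}(G^i,H^i)\le\sum c_i$. Now apply
Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The pairs in (i) have the stated complexity by the Bruhat decomposition
and Lemma~\ref{ranktwo}. Those in (ii) have it by
Lemma~\ref{counts}(ii), Lemma~\ref{big} and \eqref{e2}. Now let $H$ be
small. Then every $H_j$ is small in $G_j$.

Let $K$ be a glued factor with $\rk K\ge2$ which occurs in $r\ge2$ of
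the $H_j$. For these $j$, put $\eta_j=e_j(K)-\beta(K)$. Then
$\eta_j=-\rk K$ if $H_j=G_j$. Otherwise $(G_j,H_j,K)$ is in
Table~\ref{T2} and $\eta_j\ge0$, by \eqref{e3} and Lemma~\ref{big}.
Inequality \eqref{e2} reads
\[
1\ge\sum\eta_j+(r-2)\nu(K)+(r-1)\rk K .
\]
If $r\ge3$, then $H_j=G_j$ for all these $j$, $r=3$, and $K$ has type
$\A_2$. If $r=2$, then $H_j=G_j$ for at least one of the two. So we are
in case (i) or (ii), unless the pair from Table~\ref{T2} has a second
glued factor.

That second factor must itself satisfy Lemma~\ref{big} or have type
$\A_1$. This leaves row c with $n=1,2$, row e with $n=2,3$, and row g.
The second sum in \eqref{e3}, added to $\delta$, equals $1,4,2,4,2$ in
these cases. So only row c with $n=1$ survives, and it gives the block
in $\Sp(6)\times\Sp(4)$.

By \eqref{e3} and Lemma~\ref{small}, in all remaining cases $H$ is
glued from blocks of Table~\ref{T3}. Let $t$ be the number of blocks
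with two underlined factors, and $u$ the number of glued factors of
type $\A_1$. The diagram has $g=t-u+1$ independent cycles. By
\eqref{e2} and Lemma~\ref{small},
\begin{equation}\label{e4}
c(G,H)\ge E+3t-3u=E-3+3g .
\end{equation}
A cycle passes through at least two blocks, so $g\ge1$ would give
$c(G,H)\ge2$. Hence the diagram is a tree and $E\le4$.

It remains to show that $c(G,H)=\max(0,E-3)$ for every tree of at least
two blocks. Call a tree of blocks a \emph{branch} if exactly one
underlined factor $K$ is left unglued. Let $C$ be the sum of the
complexities of its blocks, and $E$ its total cost. We claim that a
branch has $e(K)=E$ and complexity $\max(C,E-3)$. For a single block
this is Lemma~\ref{small}.

Otherwise $K$ lies in a block of cost $w$ whose second underlined
factor is glued to branches with costs $E_i$ and complexities $c_i$.
By induction $c_i=\max(C_i,E_i-3)\le E_i$. Apply Lemma~\ref{glue} twice,
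once with $K$ removed and once with $K$ present. This gives
\[
e(K)=\max\Big(w+\sum c_i,\ w+\sum E_i\Big)=E,\qquad
c=\max\Big(\sum c_i,\ E-3\Big).
\]
Now $\sum c_i\ge C$. If the inequality is strict, then some
$c_i=E_i-3$, and so $\sum c_i\le E-3$. This proves the claim.

A whole tree is obtained by gluing branches along one factor, so the
same argument gives $c(G,H)=\max(C,E-3)$. A block of positive
complexity has complexity $1$ and cost $3$, and there are at least two
blocks. Hence $C\le\max(0,E-3)$.
\end{proof}

Finally, let $H$ be any connected reductive subgroup of $G=\prod G_j$.
Put $\widehat Z=\prod Z(H_j)^\circ$ and $\widehat H=H\widehat Z$. Then
$\widehat H$ is saturated, and it is small if $H$ is.

\begin{proposition}\label{center}
Suppose that $\widehat H$ is small. Then
\[
c(G,H)=c(G,\widehat H)+\dim\widehat Z/(Z(H)^\circ Z_0),\qquad
Z_0=\prod Z_{0,j},
\]
where the subtorus $Z_{0,j}\subseteq Z(H_j)^\circ$ is as follows.
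\begin{itemize}
\item[(i)] It is all of $Z(H_j)^\circ$ if $(G_j,H_j)$ is isogenous to
$S(\GL(m)\times\GL(n))\subset\SL(m+n)$ with $m>n$ and $\SL(m)$ not
glued, to $\Gm\cdot\Sp(2n)\subset\SL(2n+1)$ with $n\ge2$, to
$\GL(n)\subset\SO(2n)$ with $n\ge5$ odd, or to
$\Gm\cdot\D_5\subset\E_6$.
\item[(ii)] In row 2 of Table~\ref{T1} with $n\ge3$, it is the subtorus
which acts on the two lines by the same character.
\item[(iii)] In all other cases it is trivial.
\end{itemize}
\end{proposition}

\begin{proof}
By Rosenlicht's theorem, the torus $\widehat Z$ acts on a variety with
function field $k(G/B)^{H'}$. Let $Z_0$ be the identity component of
the kernel of this action. A torus acts generically freely modulo its
kernel. So for every subtorus $Z\subseteq\widehat Z$,
\[
c(G,H'Z)=c(G,\widehat H)+\dim\widehat Z/ZZ_0 .
\]
The group $Z_0$ is compatible with products. It remains to identify it
when $\widehat H$ is indecomposable.

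If $\dim\widehat Z=1$, then $Z_0=\widehat Z$ if and only if $H'$ and
$\widehat H$ have the same complexity. For simple $G$ and for
Theorem~\ref{C}(ii), this is read off from Theorem~\ref{sph} and
Tables~\ref{T1} and~\ref{T2}. For simple $G$, the only larger center is
in row 2, which has complexity one. There Theorem~\ref{B} says that a
one-dimensional $Z$ keeps the complexity equal to one if and only if
$n\ge3$ and $Z$ is not the subtorus in (ii). This determines $Z_0$.

In Theorem~\ref{C}(iii), suppose $\widehat Z\ne1$. Then $E\ge3$, so
$c(G,\widehat H)=E-3$. Write $\widehat Z=Z_1Z_2$, where $Z_1$ is the
product of the centers of the blocks $\Gm\cdot(\SL(n)\times\SL(2))$ with
$n\ge3$, and $Z_2$ is the product of the other centers. Removing $Z_1$
gives a tree of the same cost, so $Z_2Z_0=\widehat Z$. The other blocks
with a center lie in $\SL(3)$, $\SL(4)$ or $\Sp(4)$. For them the second
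bound in \eqref{e1} is an equality, and it grows by one when the center
is removed. As in \eqref{e4}, we get $c(G,H'Z_1)\ge E-3+\dim Z_2$.
Hence $Z_0\subseteq Z_1$, and therefore $Z_0=Z_1$.
\end{proof}

\begin{thebibliography}{BMR}

\bibitem[AC]{AC} I.~V. Arzhantsev and O.~V. Chuvashova,
\emph{Classification of affine homogeneous spaces of complexity one},
Sb. Math. \textbf{195} (2004), 765--782.

\bibitem[Av]{Av} R.~Avdeev, \emph{On solvable spherical subgroups of
semisimple algebraic groups}, Trans. Moscow Math. Soc. \textbf{72}
(2011), 1--44.

\bibitem[BMR]{BMR} M.~Bate, B.~Martin and G.~Röhrle, \emph{A geometric
approach to complete reducibility}, Invent. Math. \textbf{161} (2005),
177--218.

\bibitem[Bri]{Bri} M.~Brion, \emph{Classification des espaces
homogènes sphériques}, Compositio Math. \textbf{63} (1987), 189--208.

\bibitem[Bru]{Bru} J.~Brundan, \emph{Dense orbits and double cosets},
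in: Algebraic groups and their representations, Kluwer, 1998, 259--274.

\bibitem[CST]{CST} D.~A. Craven, D.~I. Stewart and A.~R. Thomas,
\emph{A new maximal subgroup of $E_8$ in characteristic $3$}, Proc.
Amer. Math. Soc. \textbf{150} (2022), 1435--1448.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of algebraic
groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kn]{Kn} F.~Knop, \emph{On the set of orbits for a Borel
subgroup}, Comment. Math. Helv. \textbf{70} (1995), 285--309.

\bibitem[KR1]{KR1} F.~Knop and G.~Röhrle, \emph{Spherical subgroups in
simple algebraic groups}, Compos. Math. \textbf{151} (2015),
1288--1308.

\bibitem[KR2]{KR2} F.~Knop and G.~Röhrle, \emph{Spherical subgroups in
reductive algebraic groups}, arXiv:2607.03864 (2026).

\bibitem[Kr]{Kr} M.~Krämer, \emph{Sphärische Untergruppen in kompakten
zusammenhängenden Liegruppen}, Compositio Math. \textbf{38} (1979),
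129--153.

\bibitem[LS]{LS} M.~W. Liebeck and G.~M. Seitz, \emph{The maximal
subgroups of positive dimension in exceptional algebraic groups}, Mem.
Amer. Math. Soc. \textbf{169} (2004), no.~802.

\bibitem[Lo]{Lo} I.~V. Losev, \emph{Computation of the Cartan spaces of
affine homogeneous spaces}, arXiv:math/0606101.

\bibitem[Lü]{Lu} F.~Lübeck, \emph{Small degree representations of
finite Chevalley groups in defining characteristic}, LMS J. Comput.
Math. \textbf{4} (2001), 135--169.

\bibitem[Mi]{Mi} I.~V. Mikityuk, \emph{On the integrability of
invariant Hamiltonian systems with homogeneous configuration spaces},
Math. USSR-Sb. \textbf{57} (1987), 527--546.

\bibitem[Pa1]{Pa1} D.~I. Panyushev, \emph{Complexity and rank of
homogeneous spaces}, Geom. Dedicata \textbf{34} (1990), 249--269.

\bibitem[Pa2]{Pa2} D.~I. Panyushev, \emph{Complexity of quasiaffine
homogeneous varieties, $t$-decompositions, and affine homogeneous
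spaces of complexity $1$}, Adv. Soviet Math. \textbf{8} (1992),
151--166.

\bibitem[Ti]{Ti} D.~A. Timashev, \emph{Homogeneous spaces and
equivariant embeddings}, arXiv:math/0602228.

\bibitem[Vi]{Vi} E.~B. Vinberg, \emph{Complexity of actions of
reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\bibitem[Ya]{Ya} O.~S. Yakimova, \emph{Weakly symmetric spaces of
semisimple Lie groups}, Moscow Univ. Math. Bull. \textbf{57} (2002),
no.~2, 37--40.

\end{thebibliography}

\end{document}
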